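\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{An Elementary Computation of the Homology of Quotients of Spheres By Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Hughes and Swartz showed that the quotient of a sphere by a linear torus
action has free integral homology, with ranks given by a Tutte polynomial.
We give a short proof of their theorem. The idea is to run the induction over
all closed groups of diagonal rotations in which every element has a $p$-th
root, for a fixed prime $p$. This removes the need to compare the quotient by
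an isotropy group with the quotient by its identity component. Only
first-course homology theory is used.
\end{abstract}

\section{Introduction}

When a compact Lie group acts isometrically on a Riemannian manifold, each
point of the orbit space has a neighborhood which is a cone on a linear
quotient of a sphere. Such quotients therefore control the local topology of
orbit spaces. For an effective linear action of a torus $T^r$ on $S^{2n-1}$,
Hughes and Swartz \cite[Section 4.2, Theorem 9]{HS} proved that the integral
homology of $X=S^{2n-1}/T^r$ is finitely generated and free, and that
\[
\sum_i \rk \tilde H_i(X;\Z)\,t^i=t^{r-1}\,T(M_X;0,t^2).
\]
Here $M_X$ is the matroid of the weights of the action and $T$ is the Tutte
polynomial. The case $r=1$ goes back to Kawasaki's work on weighted projective
spaces \cite{Kawasaki}, and Swartz \cite{Swartz} had used matroids to study
quotients by elementary abelian $p$-groups. The theorem also appears in the
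thesis of Hughes \cite{Hughes}, along with results on finite abelian groups.

The only earlier proof we know is that of \cite{HS}. It presents $X$ as a
mapping cone whose two ends correspond to deletion and contraction in $M_X$,
and it splits the resulting long exact sequence by a parity argument. Its main
difficulty is that the contraction is a quotient by an isotropy group. This
group may be disconnected, and then the inductive hypothesis does not apply.
So at every step the isotropy group is exchanged for its identity component.
To justify the exchange, the authors row reduce the weight matrix over $\Z$,
use a theorem of Conner to show that both orbit spaces are absolute
neighborhood retracts, apply the transfer theorem in \v{C}ech cohomology, and
pass from \v{C}ech to singular theory.

Here no exchange is made. Fix a prime $p$, and call an abelian group
\emph{$p$-divisible} if each of its elements has a $p$-th root in the group.
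Tori are $p$-divisible. Unlike connectedness, this property always survives
both deletion and contraction of a suitable coordinate
(Lemma~\ref{divisible}). The induction can therefore continue until the group
is finite, where an average over simplicial chains of the sphere finishes it.
None of the four ingredients just listed is needed, and there is no separate
case for loops or for characteristic zero.

We keep the mapping cone and the parity argument of \cite{HS}, as well as the
idea of letting the coordinate depend on the characteristic, and we prove all
that we use from that paper. Torsion in orbifolds is excluded one prime at a
time in a similar spirit by Bahri, Notbohm, Sarkar and Song \cite{BNSS}.
Admitting disconnected groups in order to contract is dual to Moci's passage
from lattices to finitely generated abelian groups \cite{Moci}, and the
description of minors in Section~\ref{matroid} is parallel to the one for
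finite groups in \cite[Section 4]{SWX}. Our contribution is the use of
$p$-divisibility as the inductive hypothesis.

\section{Background and Notation}

\subsection{Matroids}

Our reference for matroids is \cite{Oxley}. A real matrix with columns indexed
by $E=\{1,\dots,n\}$ defines a matroid $M$ on $E$, in which the \emph{rank}
$r(A)$ of $A\subseteq E$ is the dimension of the span of the columns indexed
by $A$. An element $e$ is a \emph{loop} if $r(e)=0$, and a \emph{coloop} if
$r(E-e)=r(E)-1$. The \emph{deletion} $M-e$ and the \emph{contraction} $M/e$
are the matroids on $E-e$ with rank functions $A\mapsto r(A)$ and
$A\mapsto r(A\cup e)-r(e)$, respectively.

\subsection{The Tutte polynomial}

Setting $x=0$ in the recursion that defines $T(M;x,y)$ \cite{BO} gives the
three rules we need.
\begin{enumerate}
\item[(T1)] If $M$ consists of $n$ loops, then $T(M;0,y)=y^n$.
\item[(T2)] If $M$ has a coloop, then $T(M;0,y)=0$.
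\item[(T3)] For any element $e$ other than a loop or a coloop,
\[T(M;0,y)=T(M-e;0,y)+T(M/e;0,y).\]
\end{enumerate}

\section{The Matroid Associated to a Subgroup}\label{matroid}

Let $n\ge1$, and let $(S^1)^n$ act on the unit sphere $S^{2n-1}\subseteq\C^n$
by coordinatewise multiplication. For a closed subgroup $G\subseteq(S^1)^n$,
connected or not, put $X_G=S^{2n-1}/G$. This is a compact Hausdorff space.

Let $M_G$ be the matroid of any matrix whose rows span the Lie algebra of $G$,
viewed as a subspace of $\R^n$. If $\pi_A$ is the projection onto the
coordinates in $A$, then the Lie algebra of $G$ projects onto that of
$\pi_A(G)$. Hence the rank function of $M_G$ is
\[
r(A)=\dim\pi_A(G).
\]
In particular $M_G$ has rank $\dim G$, and $e$ is not a loop exactly when
$\pi_e(G)=S^1$.

After an orthogonal change of coordinates, an effective linear action of $T^r$
on $S^{2n-1}$ is given by $n$ characters, its weights. These identify $T^r$
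with a closed subgroup $G\subseteq(S^1)^n$, and the quotient $X$ with $X_G$.
By definition, $M_X$ is the matroid of the $r\times n$ integer matrix whose
columns are the weights. The rows of this matrix span the Lie algebra of $G$,
so $M_X=M_G$.

For any closed $G\subseteq (S^1)^n$ with $n\ge2$, and any $e\in E$, define
closed subgroups $G''\subseteq G'$ of $(S^1)^{n-1}$ by
\[
G'=\pi_{E-e}(G),\qquad G''=\pi_{E-e}(\{g\in G: g_e=1\}).
\]

\begin{lemma}\label{minors}
Suppose $e$ is not a loop of $M_G$. Then $M_{G'}=M_G-e$ and $M_{G''}=M_G/e$.
If $e$ is a coloop, then $G''=G'$.
\end{lemma}

\begin{proof}
Let $A\subseteq E-e$. Clearly $\pi_A(G')=\pi_A(G)$. The $e$-th coordinate maps
$\pi_{A\cup e}(G)$ onto $S^1$ with kernel $\pi_A(G'')\times\{1\}$, so
$\dim\pi_A(G'')=r(A\cup e)-1$. If $e$ is a coloop, then the kernel of
$G\to G'$ has dimension one, so it is the whole $e$-th circle factor. We can
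then reset the $e$-th coordinate of any element to $1$ without leaving $G$.
\end{proof}

\section{$H_\ast(X_G)$}

Throughout, homology is singular homology.

\subsection{$X_G$ as a mapping cone}

The following decomposition is given for tori in \cite[Section 4.1]{HS}. It
does not require $G$ to be connected.

\begin{proposition}\label{cone}
Suppose $n\ge2$ and $e$ is not a loop of $M_G$. Then $X_G$ is homeomorphic to
the mapping cone of the natural surjection $q:X_{G''}\to X_{G'}$.
\end{proposition}

\begin{proof}
Number the coordinates so that $e=n$, and let $D$ be the closed unit ball in
$\C^{n-1}$. Send $w\in D$ to the orbit of $(w,\sqrt{1-|w|^2})$. Since
$\pi_e(G)=S^1$, this map $D\to X_G$ is onto, and by compactness it is a
quotient map. Points with the same image have the same norm. An element $g$
fixes a nonzero last coordinate only if $g_e=1$, so the fibers in the interior
of $D$ are the orbits of $G''$. On the boundary of $D$ they are the orbits of
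$G'$. Thus $X_G$ is obtained from $D/G''$, the cone on $X_{G''}$, by
identifying points of the base along $q$.
\end{proof}

With any coefficients, the mapping cone gives an exact sequence
\begin{equation}\label{les}
\cdots\to\tilde H_i(X_{G''})\xrightarrow{q_\ast}\tilde H_i(X_{G'})\to
\tilde H_i(X_G)\to\tilde H_{i-1}(X_{G''})\xrightarrow{q_\ast}\cdots.
\end{equation}

\subsection{The Poincar\'e polynomial}

Fix a prime $p$ and write
\[
\tilde\PP_p(X,t)=\sum_i\dim\tilde H_i(X;\F_p)\,t^i.
\]
We compute $\tilde\PP_p(X_G,t)$ for all $p$-divisible $G$. The first lemma
keeps the induction inside this class of groups, and the second starts it.

\begin{lemma}\label{divisible}
Let $n\ge2$, and let $G\subseteq(S^1)^n$ be closed, infinite and
$p$-divisible. Then there is an $e\in E$, not a loop of $M_G$, for which both
$G'$ and $G''$ are $p$-divisible.
\end{lemma}

\begin{proof}
The identity component of $G$ is a nontrivial torus. Take an element $u$ of
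order $p$ in it, and choose $e$ with $u_e\ne1$. The image of this torus under
$\pi_e$ is connected and nontrivial, so $e$ is not a loop. The group $G'$ is
$p$-divisible because it is a quotient of $G$.

Now let $g\in G$ have $g_e=1$, and write $g=h^p$ with $h\in G$. Then $h_e$ is
a $p$-th root of unity, so $h_e=u_e^k$ for some $k$. The element
$hu^{-k}\in G$ is a $p$-th root of $g$ whose $e$-th coordinate is $1$. Hence
$G''$ is $p$-divisible.
\end{proof}

The next lemma is classical (compare \cite[Section III.2]{Bredon}).

\begin{lemma}\label{finite}
If $G\subseteq(S^1)^n$ is finite and $p$-divisible, then $X_G$ is a finite CW
complex and $\tilde\PP_p(X_G,t)=t^{2n-1}$.
\end{lemma}

\begin{proof}
Cut each coordinate circle into $3|G|$ equal arcs, and triangulate $S^{2n-1}$
as the join of these $n$ polygons. The group $G$ rotates each polygon. So it
acts simplicially, and an element which preserves a simplex fixes it
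pointwise. The orbits of simplices are therefore the cells of a CW structure
on $X_G$, whose cellular chains are the $G$-coinvariants of the simplicial
chains of the sphere.

The $p$-th power map of $G$ is surjective, hence injective, so $p$ does not
divide $|G|$. Averaging over $G$ now shows that taking coinvariants is exact
over $\F_p$. Thus $H_\ast(X_G;\F_p)$ is the space of coinvariants of
$H_\ast(S^{2n-1};\F_p)$. Finally, $G$ acts trivially on the homology of the
sphere, because it lies in the path connected group $(S^1)^n$.
\end{proof}

\begin{proposition}\label{modp}
Let $G\subseteq(S^1)^n$ be a closed $p$-divisible subgroup of dimension $r$.
Then $H_\ast(X_G;\Z)$ is finitely generated and
\[
\tilde\PP_p(X_G,t)=t^{r-1}\,T(M_G;0,t^2).
\]
\end{proposition}

\begin{proof}
For finite $G$ this is Lemma~\ref{finite} together with (T1). For infinite $G$
we use induction on $n$. If $n=1$, then $G=S^1$, the space $X_G$ is a point,
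and (T2) applies. If $n\ge2$, choose $e$ as in Lemma~\ref{divisible}.

If $e$ is a coloop, then $q$ is the identity by Lemma~\ref{minors}. So $X_G$
is a cone by Proposition~\ref{cone}, and (T2) applies again.

Otherwise $G'$ and $G''$ have dimensions $r$ and $r-1$ by Lemma~\ref{minors},
and the proposition holds for both of them. Finite generation follows from
(\ref{les}) with integer coefficients. With coefficients in $\F_p$, the group
$\tilde H_i(X_{G'})$ vanishes unless $i\equiv r-1\pmod 2$, while
$\tilde H_i(X_{G''})$ vanishes unless $i\equiv r\pmod 2$. Hence $q_\ast=0$.
Now (\ref{les}), Lemma~\ref{minors} and (T3) give
\begin{align*}
\tilde\PP_p(X_G,t)&=\tilde\PP_p(X_{G'},t)+t\,\tilde\PP_p(X_{G''},t)\\
&=t^{r-1}\,T(M_G-e;0,t^2)+t\cdot t^{r-2}\,T(M_G/e;0,t^2)\\
&=t^{r-1}\,T(M_G;0,t^2).\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Hughes--Swartz]\label{main}
Suppose $T^r$ acts linearly and effectively on $S^{2n-1}$ with orbit space
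$X$. Then $H_\ast(X;\Z)$ is free abelian of finite rank, and
\[
\sum_i\rk\tilde H_i(X;\Z)\,t^i=t^{r-1}\,T(M_X;0,t^2).
\]
\end{theorem}

\begin{proof}
A torus is $p$-divisible for every prime $p$. By Proposition~\ref{modp},
$H_\ast(X;\Z)$ is finitely generated, and $\tilde H_\ast(X;\F_p)$ lies in
degrees of a single parity for each $p$. By the universal coefficient theorem,
an element of order $p$ in $\tilde H_i(X;\Z)$ would make both
$\tilde H_i(X;\F_p)$ and $\tilde H_{i+1}(X;\F_p)$ nonzero. So the integral
homology is free. Its ranks are then the Betti numbers over any $\F_p$, and
these are given by Proposition~\ref{modp}.
\end{proof}

The proof gives more than the theorem. A closed subgroup $G\subseteq(S^1)^n$
with $c$ components is the product of a torus and a group of order $c$, so it
is $p$-divisible whenever $p$ does not divide $c$. For these primes
$H_\ast(X_G;\Z)$ has no $p$-torsion, by the argument above. It follows that
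the formula for the ranks holds for every closed subgroup.

The divisibility hypothesis in Proposition~\ref{modp} cannot be dropped, and
the coordinate in Lemma~\ref{divisible} cannot be arbitrary. Take the circle
$G=\{(z^3,z,z):z\in S^1\}$ and $e=1$. Then $G''$ has order three, and
$X_{G''}$ is a lens space with first homology $\Z/3\Z$, although the quotient
by the identity component of $G''$ is $S^3$. This example also shows that the
comparison in \cite[Proposition 8]{HS}, which is stated over $\Z$, must be
read as in its proof, with field coefficients and a column adapted to the
characteristic. For $p=3$, the proof of Lemma~\ref{divisible} selects $e=2$ or
$e=3$, and then $G''$ is trivial.

\end{document}
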